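\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage[text={6in,8.6in},centering]{geometry}
\usepackage{hyperref}

\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esslim}{ess\,lim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jx}{\langle x\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{den}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Widder theory]{A porous medium equation with rough weights:\\ a short proof of the Widder theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the \emph{Widder theory} of Grillo, Muratori, Petitt and Simonov for the equation $\rho\,u_t=\Delta(u^m)$ with a measurable, possibly singular and decaying density. Every non-negative very weak solution has an initial trace of optimal growth and is determined by it, and every signed measure with that growth is the datum of a solution. The proof rests on two properties of time averages: they satisfy an elliptic Harnack inequality, and they are supersolutions of the time-integrated equation. A single comparison principle then gives both uniqueness and the B\'enilan--Crandall inequality for arbitrary non-negative very weak solutions. The trace and uniqueness theorems are proved without approximating solutions and without any earlier result on the porous medium equation.
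\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the \emph{weighted porous medium equation} (WPME)
\begin{equation}\label{eq}
\rho(x)\,u_t=\Delta(u^m)\qquad\text{in }\R^N\times(0,T)
\end{equation}
and its Cauchy problem $\rho\,u(0)=\mu$, where $\mu$ is a Radon measure. Throughout, $m>1$, $N\ge3$, $T\in(0,+\infty]$ and $u^m=|u|^{m-1}u$. The density $\rho$ is only measurable, and for some $\gamma\in[0,2)$ and $\underline C,\overline C>0$ it satisfies
\begin{equation}\label{weight}
\underline C\,(1+|x|)^{-\gamma}\le\rho(x)\le\overline C\,|x|^{-\gamma}\qquad\text{for a.e. }x\in\R^N .
\end{equation}

\subsection{The heat equation and the unweighted porous medium equation}
Widder \cite{Wid} showed that non-negative solutions of the heat equation in a strip correspond one-to-one to initial measures with a suitable growth. For \eqref{eq} with $\rho=1$, the analogous theory has three parts.
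\begin{enumerate}
\item Signed measures with $|\mu|(B_R)=\mathcal O(R^{N+2/(m-1)})$ give rise to solutions (B\'enilan, Crandall and Pierre \cite{BCP}).
\item Non-negative solutions have initial traces with this growth (Aronson and Caffarelli \cite{AC}).
\item Non-negative solutions are determined by their traces (Dahlberg and Kenig \cite{DK}, building on Pierre \cite{Pierre}).
\end{enumerate}
Parts (2) and (3) were proved for continuous solutions. That assumption was removed in \cite{DK2}.

\subsection{Widder theory for the WPME: the new proof}
Under \eqref{weight}, all three parts were established by Grillo, Muratori, Petitt and Simonov \cite{GMPS}, starting from \cite{MP}. We know of no other proof. They first show that non-negative solutions are locally bounded. They then compare them, by duality, with solutions having truncated data, and bound their growth by a parabolic Moser iteration. Finally they invoke two earlier uniqueness theorems, one for finite measures \cite{GMP} and one for large locally integrable data \cite{MP}.

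None of these steps is needed below. If $u\ge0$ has datum $\mu$, then $U(t)=\int_0^tu^m\,ds$ solves
\begin{equation}\label{dual}
\Delta U+\mu=\rho\,(U_t)^{1/m},
\end{equation}
whose right-hand side is \emph{concave} in $U_t$. The proof uses this as follows.
\begin{enumerate}[(a)]
\item By H\"older's inequality, a smooth time average $F$ of $u^m$ satisfies $|\Delta F|\le b\,\rho\,F^{1/m}$. Hence $F$ obeys an elliptic Harnack inequality and has the optimal growth.
\item By Jensen's inequality, time averages of convex combinations of solutions of \eqref{dual} are supersolutions. By (a) they are regular enough to be compared with an arbitrary solution. This shows that \emph{$U$ depends convexly on $\mu$}.
\item Convexity contains uniqueness. Applied to the time rescalings of one solution, it is exactly the B\'enilan--Crandall inequality, which turns (a) into pointwise bounds for $u$.
\item These bounds give a two-sided differential inequality for a Morrey norm of $u(t)$. Integrated backward it yields the initial trace, and integrated forward it yields existence.
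\end{enumerate}
Apart from classical facts on the Laplacian, the only outside input is well-posedness for bounded integrable data. It is used only in the existence theorem.

\subsection{Further results and scope}
The paper \cite{GMPS} also contains a smoothing estimate and a boundedness theorem for \emph{purely local} solutions (Theorems 2.12 and 2.14 there), which serve as tools for the Widder theory. We neither use nor reprove these local statements. For non-negative solutions in a strip, local boundedness and the sharp pointwise growth come out of step (c).

\section{Preliminaries and statement of the results}

\subsection{Spaces, notation, and elliptic tools}
We write $\jx=(1+|x|^2)^{1/2}$, $m'=\frac m{m-1}$, and
\[
a=\frac{2-\gamma}{m-1},\qquad \kappa=N-\gamma+a,\qquad \theta=\frac{2-\gamma}{N-\gamma},\qquad \lambda=\frac1{m-1+\theta},\qquad \beta=\theta\lambda .
\]
These exponents satisfy
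\[
am=a+2-\gamma=\kappa+2-N,\qquad \lambda(m-1)=1-\beta,\qquad \frac\kappa a=1+\frac{m-1}\theta .
\]
Constants denoted by $C$ or $c$ depend only on $N,m,\gamma,\underline C,\overline C$. Constants denoted by $K$ may also depend on the solutions and on the compact sets under consideration. The subscript in $L^p_\rho$ refers to the measure $\rho\,dx$.

Fix $\phi\in C_c^\infty(B_2)$ with $0\le\phi\le1$ and $\phi=1$ in $B_1$, and put $\phi_R(x)=\phi(x/R)$. For $r\ge1$ define
\begin{gather*}
\norm\mu_{1,r}=\sup_{R\ge r}R^{-\kappa}|\mu|(B_R),\qquad
|\mu|_{1,r}=\sup_{R\ge r}R^{-\kappa}\!\int\phi_R\,d|\mu|,\\
\norm f_{\infty,r}=\sup_{R\ge r}R^{-a}\norm f_{L^\infty(B_R)} .
\end{gather*}
In the first two norms, which are equivalent uniformly in $r$, a function $f$ is identified with the measure $f\rho\,dx$. Let $X$ be the space of signed Radon measures with $\norm\mu_{1,1}<\infty$. Set $\ell(\mu)=\lim_{r\to\infty}\norm\mu_{1,r}$ and $X_0=\{\mu\in X:\ell(\mu)=0\}$. For $\alpha>\kappa/2$, let $L^1(\Phi_\alpha)$ be the Lebesgue space of the measure $\jx^{-2\alpha}\rho\,dx$. Summing over dyadic annuli gives $\norm f_{L^1(\Phi_\alpha)}\le C_\alpha\norm f_{1,1}$. Since $\rho\ge cR^{-\gamma}$ in $B_{2R}$ for $R\ge1$, we also have
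\begin{equation}\label{prod}
\int_{B_{2R}}|f|^{m-1}|g|\,dx\le C\,R^{\kappa+2}\,\norm f_{\infty,r}^{m-1}\,\norm g_{1,r}\qquad\forall R\ge r .
\end{equation}

Let $\Gamma(x)=c_N|x|^{2-N}$ be the fundamental solution of $-\Delta$. Besides interior $W^{2,p}$ regularity and Harnack's inequality for harmonic functions \cite{GT}, we use the following standard facts.
\begin{enumerate}[(E1)]
\item We have $\rho\in L^{p_0}_\loc$ for some $p_0>N/2$. By rearrangement, $\int_{B_R(x)}\Gamma(x-y)\rho(y)\,dy\le CR^{2-\gamma}$ for all $x$ and $R$.
\item If $f,\Delta f\in L^1_\loc$, then $f\in L^q_\loc$ for all $q<\frac N{N-2}$, and so $f\in L^1_{\rho,\loc}$. Kato's inequality \cite{Kato} states that $\Delta|f|\ge\operatorname{sgn}(f)\Delta f$. Applying it to $f\mp\varepsilon$ and letting $\varepsilon\to0$ gives $\Delta f_+\ge\chi_{\{f>0\}}\Delta f$ and $\Delta f_+\ge\chi_{\{f\ge0\}}\Delta f$.
\item If $f\in L^1_\loc$ and $\Delta f\ge-\rho g$ with $0\le g\in L^\infty_\loc$, then for a.e.\ $x$ and all $R>0$
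\[
f(x)\le\fint_{B_R(x)}f\,dy+\int_{B_R(x)}\Gamma(x-y)\,g(y)\rho(y)\,dy .
\]
Indeed, $f-\Gamma*(\rho g\chi_{B_R(x)})$ is subharmonic in $B_R(x)$.
\item If $|\Delta f|\le K\rho$ locally, then $f$ is continuous, and in any ball $f=h-\int G(\cdot,y)\Delta f(y)\,dy$. Here $h$ is harmonic with the boundary values of $f$, and $G$ is the Green's function of the ball, with $0\le G(x,y)\le\Gamma(x-y)$.
\end{enumerate}

\subsection{The initial trace theorem}
\begin{den}
A \emph{(very weak) solution} of \eqref{eq} is a function $u\in L^1_{\rho,\loc}\cap L^m_\loc$ on $\R^N\times(0,T)$ such that $\iint(u\,\psi_t\,\rho+u^m\Delta\psi)\,dxdt=0$ for all $\psi\in C_c^\infty(\R^N\times(0,T))$. A Radon measure $\mu$ is its \emph{initial trace} if
\[
\esslim_{t\to0}\int\varphi\,u(t)\,\rho\,dx=\int\varphi\,d\mu\qquad\forall\varphi\in C_c(\R^N).
\]
\end{den}
Integrating the equation in time, we see that for all $s<t$ outside a null set
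\begin{equation}\label{int}
\rho\,u(t)-\rho\,u(s)=\Delta\int_s^tu^m\,d\tau\qquad\text{in }\mathcal D'(\R^N).
\end{equation}

\begin{thm}[Initial traces]\label{trace}
Let $u$ be a non-negative solution of \eqref{eq}. Then $u$ has a representative for which $\norm{u(t)}_{\infty,1}$ is locally bounded in $(0,T)$ and $t\mapsto\int\varphi\,u(t)\rho\,dx$ is continuous for all $\varphi\in C_c(\R^N)$. Moreover, $u$ has a unique initial trace $\mu\ge0$, and for all $R\ge1$ and $t\in(0,T)$
\begin{equation}\label{AC}
\mu(B_R)\le C\Big[t^{-\frac1{m-1}}R^\kappa+t^{\frac1\theta}\Big(\essinf_{B_1}u(t)\Big)^{1+\frac{m-1}\theta}\Big].
\end{equation}
In particular $\mu\in X$. If $\varepsilon\in(0,1)$, $\delta\in(0,T-t)$, and $\mathcal A$ is the mean of $u$ over $B_\varepsilon\times(t,t+\delta)$ with respect to $\rho\,dxds$, then
\begin{equation}\label{ACmean}
\mu(B_R)\le C\Big[t^{-\frac1{m-1}}R^\kappa+(t+\delta)^{\frac1\theta}\mathcal A^{1+\frac{m-1}\theta}\Big].
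\end{equation}
\end{thm}

\subsection{The existence and uniqueness theorems}
\begin{thm}[Existence]\label{exist}
There is $C_1>0$, depending only on $N,m,\gamma,\underline C,\overline C$, with the following property. For $\mu\in X$ and $r\ge1$ set
\[
\mathsf T(\mu)=C_1\,\ell(\mu)^{1-m},\qquad \mathsf T_r(\mu)=C_1\norm\mu_{1,r}^{1-m}\qquad(0^{1-m}=+\infty).
\]
To each $\mu\in X$ one can assign a solution $u$ on $(0,\mathsf T(\mu))$, with initial trace $\mu$, such that:
\begin{enumerate}[\rm(i)]
\item for all $r\ge1$ and $t\in(0,\mathsf T_r(\mu))$,
\[
\norm{u(t)}_{1,r}\le C\norm\mu_{1,r},\qquad\norm{u(t)}_{\infty,r}\le C\,t^{-\lambda}\norm\mu_{1,r}^{\theta\lambda};
\]
\item $u\in\mathrm{Lip}_\loc((0,\mathsf T(\mu));X)\cap W^{1,\infty}_\loc((0,\mathsf T(\mu));L^1(\Phi_\alpha))$ for all $\alpha>\kappa/2$;
\item if $\mu\le\nu$ and $v$ is assigned to $\nu$, then $u(t)\le v(t)$ as long as both are defined;
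\item if $\mu\in X_0$, then $u\in W^{1,\infty}_\loc((0,+\infty);X_0)$, and $\esslim_{|x|\to\infty}|x|^{-a}u(x,t)=0$ for all $t>0$.
\end{enumerate}
\end{thm}

\begin{thm}[Uniqueness]\label{uniq}
Let $u,v$ be non-negative solutions of \eqref{eq} such that
\[
\esslim_{t\to0}\int\varphi\,[u(t)-v(t)]\,\rho\,dx=0\qquad\forall\varphi\in C_c(\R^N).
\]
Then $u=v$.
\end{thm}

\subsection{Comparison to earlier statements and methods}
These are Theorems 2.6, 2.8 and 2.9 of \cite{GMPS}, with the pointwise bound \eqref{AC} added. Two details of the statements deserve comment.

First, \cite[Theorem 2.6]{GMPS} states \eqref{ACmean} with $t^{1/\theta}$ in place of $(t+\delta)^{1/\theta}$. The two forms are equivalent when $\delta\le t$. For unrestricted $\delta$ the factor $t+\delta$, which is also what the proof in \cite{GMPS} produces, cannot be replaced by $t$. Indeed, for $\rho=1$ and the Barenblatt solution of unit mass, $\mathcal A\to0$ as $\delta\to\infty$, and one would obtain $1\le Ct^{-1/(m-1)}$ for all $t$. Second, we state (iii) on the common interval of existence, as in \cite{MP}. For $\mu\ge0$ this is the interval $(0,\mathsf T(\nu))$ of \cite{GMPS}.

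Several ingredients are borrowed. Comparing potentials after a shift in time goes back to Pierre \cite{Pierre}. Elliptic bootstraps for time integrals and regularization in time appear in \cite{DK2} and \cite[Section 6]{GMPS}. H\"older's inequality against a power of a cutoff is the device of \cite{BP,HP}. The maximization in Lemma \ref{max} is the dual of an obstacle problem, and the key step there is the Lewy--Stampacchia inequality \cite{LS}. The monotonicity in Proposition \ref{mono} and the time rescaling are due, for semigroup solutions, to B\'enilan and Crandall \cite{BC}. Deriving semiconvexity from a concave equation is familiar from Bellman equations. Lemma \ref{prop} and the existence proof follow the scheme of \cite{BCP,MP}, with Green's function estimates in the spirit of \cite{BV} and \cite[Section 3]{GMPS}. The last step of the existence proof is a direct version, for powers, of \cite{BG}. What we believe to be new is the use of steps (a)--(c) on very weak solutions about which nothing else is known.

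\subsection{Organization of the paper}
Section \ref{sec:comp} carries out steps (a)--(c). Theorem \ref{trace} is proved in Section \ref{sec:trace}, and Theorems \ref{uniq} and \ref{exist} in Section \ref{sec:eu}.

\section{Time averages and comparison: proofs}\label{sec:comp}

\subsection{A Harnack inequality for time averages}
\begin{lem}\label{harn}
Let $u\ge0$ be a solution and let $0\le\zeta\in C_c^\infty((0,T))$. Then $F=\int u^m\zeta^{m'}dt$ has a continuous representative, and
\[
\sup_{B_R}F\le C\Big(\inf_{B_R}F+R^{am}\int|\zeta'|^{m'}dt\Big)\qquad\forall R>0 .
\]
\end{lem}
\begin{proof}
The equation gives $\Delta F=-m'\rho\int u\,\zeta^{m'/m}\zeta'\,dt\in L^1_\loc$. By H\"older's inequality,
\[
|\Delta F|\le b\,\rho\,F^{1/m},\qquad b=m'\norm{\zeta'}_{L^{m'}} .
\]
By (E1) and (E2), $F\in L^q_\loc$ for some $q$ with $\frac1p:=\frac1q+\frac1{p_0}<1$. Since $F^{1/m}\le1+F$, we get $F\in W^{2,p}_\loc$. As long as $p<N/2$, Sobolev's embedding lowers $\frac1q$ by the fixed amount $\frac2N-\frac1{p_0}$. After finitely many steps $p>N/2$, so $F$ is continuous.

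Let $R_j=(2-2^{-j})R$ and $S_j=\sup_{B_{R_j}}F$. Let $h\ge0$ be harmonic in $B_{R_{j+1}}$ with the boundary values of $F$. By (E4) and (E1), $|F-h|\le CbR^{2-\gamma}S_{j+1}^{1/m}$ in this ball. Harnack's inequality gives $\sup_{B_{R_j}}h\le C2^{jN}\inf_{B_{R_j}}h$. Hence, by Young's inequality,
\begin{align*}
S_j&\le C2^{jN}\Big(\inf_{B_R}F+bR^{2-\gamma}S_{j+1}^{1/m}\Big)\\
&\le2^{-Nm'-1}S_{j+1}+C2^{jNm'}\Big(\inf_{B_R}F+b^{m'}R^{am}\Big).
\end{align*}
The sequence $S_j$ is bounded, so iterating from $j=0$ proves the lemma.
\end{proof}

In particular, for all $0<s<t<T$,
\begin{equation}\label{growth}
\int_s^tu^m(x,\tau)\,d\tau\le K\jx^{am}\qquad\text{for a.e. }x\in\R^N .
\end{equation}

\subsection{A maximum principle}
For smooth $Y$, the next lemma is the usual argument at a first maximum point. To treat $\Delta Y$ and $Y_t$ that are merely integrable, we replace the maximum point by a density $\sigma$.

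\begin{lem}\label{max}
Let $B$ be a ball and $K>0$. Let $Y$ be a function on $\R^N\times(0,\tau)$ such that $Y\in W^{1,1}_\loc((0,\tau);L^1_\rho(B))$ and $\int_BY_+(t)\rho\,dx\to0$ as $t\to0$. Assume that, for a.e.\ $t$, both $Y(t)$ and $\Delta Y(t)$ belong to $L^1_\loc(\R^N)$ and
\begin{enumerate}[\rm(i)]
\item $Y\le0$ outside $B$, and $\Delta Y\ge-K\rho$ in $B$;
\item $Y_t\le0$ a.e.\ on $\{Y>0,\ \Delta Y<0\}$.
\end{enumerate}
Then $Y\le0$.
\end{lem}
\begin{proof}
Let $\mathcal S=\{\sigma:0\le\sigma\le K\rho\chi_B\}$, a closed bounded convex subset of $L^{p_0}$, and set
\[
J(t)=\max_{\sigma\in\mathcal S}\int\sigma\,\big(Y(t)-\tfrac12\Gamma*\sigma\big)\,dx .
\]
The maximum exists because the functional is concave and, by dominated convergence, continuous on $\mathcal S$. Clearly
\[
0\le J(t)\le K\int_BY_+(t)\rho\,dx,\qquad|J(t)-J(s)|\le K\norm{Y(t)-Y(s)}_{L^1_\rho(B)} .
\]
So $J$ is locally absolutely continuous and $J(0^+)=0$.

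Fix a time $t$ at which the assumptions hold and both $J$ and $Y$ are differentiable, and let $\sigma$ be a maximizer. The non-negative function $s\mapsto J(s)-\int\sigma(Y(s)-\frac12\Gamma*\sigma)\,dx$ vanishes at $s=t$. Therefore
\[
J'(t)=\int\sigma\,Y_t(t)\,dx .
\]
Put $D=Y(t)-\Gamma*\sigma$, so that $\Delta D=\Delta Y+\sigma$ and $D\le0$ outside $B$. Optimality gives $\int(\tilde\sigma-\sigma)D\,dx\le0$ for all $\tilde\sigma\in\mathcal S$. Hence
\[
\sigma=K\rho\ \text{ a.e. on }\{D>0\},\qquad\sigma=0\ \text{ a.e. on }\{D<0\}.
\]
By (i), $\Delta D\ge0$ on $\{D>0\}$. By (E2), $D_+$ is then subharmonic. It has compact support, so $D_+=0$. The last inequality in (E2) now gives $\Delta D\le0$ a.e.\ on $\{D=0\}$. Thus, a.e.\ on $\{\sigma>0\}\subset\{D=0\}$,
\[
Y=\Gamma*\sigma>0\qquad\text{and}\qquad\Delta Y\le-\sigma<0 .
\]
By (ii), $J'(t)\le0$. We conclude that $J\equiv0$. Testing with $\varepsilon\sigma$ and letting $\varepsilon\to0$, we obtain $\int\sigma Y(t)\,dx\le0$ for every $\sigma\in\mathcal S$, that is, $Y\le0$.
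\end{proof}

\subsection{Convex dependence on the datum}
\begin{den}
A solution $u\ge0$ is \emph{admissible with datum $\mu$} if $U(t)=\int_0^tu^m\,ds$ satisfies, for a.e.\ $t\in(0,T)$,
\[
\sup_{R\ge1}R^{-N-am}\int_{B_R}U(t)\,dx<\infty\qquad\text{and}\qquad\Delta U(t)=\rho\,u(t)-\mu .
\]
\end{den}
In Section \ref{sec:trace} we will see that every non-negative solution is admissible.

\begin{pro}\label{convex}
Let $u,u_1,u_2$ be admissible on $(0,T)$, with data $\mu,\mu_1,\mu_2$. If $\mu=\frac12(\mu_1+\mu_2)$, then $U\le\frac12(U_1+U_2)$.
\end{pro}
\begin{proof}
Fix $\tau,h>0$ with $\tau+2h<T$. For $t\in(0,\tau)$ define
\[
V(t)=\fint_{t+h}^{t+2h}\frac{U_1+U_2}2\,ds,\qquad v(t)=\fint_{t+h}^{t+2h}\frac{u_1+u_2}2\,ds .
\]
Then $V\ge0$ and $\Delta V=\rho v-\mu$. By Jensen's inequality and \eqref{growth},
\begin{equation}\label{super}
v^m\le V_t=\fint_{t+h}^{t+2h}\frac{u_1^m+u_2^m}2\,ds\le K\jx^{am}\qquad\text{in }\R^N\times(0,\tau).
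\end{equation}
The constants $K$ may depend on $h$. The measure cancels in the difference $Z=U-V$, which satisfies
\[
\Delta Z=\rho\,(u-v)\ge-K\rho\jx^a,\qquad Z_t\le u^m-v^m,\qquad Z(t)\le U(t)\le U(\tau).
\]
Applying (E3) with radius $\jx$, together with (E1) and the growth of $U(\tau)$, we get
\begin{equation}\label{Zgrowth}
Z\le K\jx^{am}\qquad\text{in }\R^N\times(0,\tau).
\end{equation}

For $\varepsilon,L>0$ let $\Psi=\varepsilon e^{Lt}\jx^{am+1}$ and $Y=Z-\Psi$. Note that
\[
|\Delta\Psi|\le C\jx^{-2}\Psi\le C\rho\,\jx^{\gamma-2}\Psi .
\]
We check the hypotheses of Lemma \ref{max}. By \eqref{Zgrowth}, $Y\le0$ outside some ball $B$, and (i) follows. By (E2), $Y(t)\in L^1_\rho(B)$ for a.e.\ $t$. By \eqref{growth} and \eqref{super}, $Y_t\in L^1_\loc((0,\tau);L^1_\rho(B))$. In $B$ the function $Y_+(t)$ is uniformly bounded and is at most $U(t)$, which decreases to $0$ a.e.\ as $t\to0$. So $\int_BY_+(t)\rho\,dx\to0$.

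It remains to verify (ii). On $\{Y>0,\ \Delta Y<0\}$ we have $\Psi<Z\le K\jx^{am}$ and $\rho(u-v)<\Delta\Psi$. Therefore
\[
u-v\le C\jx^{\gamma-2}\Psi\le K\jx^a .
\]
Thus on this set $u$, like $v$, is bounded by $K\jx^a$. Since $a(m-1)=2-\gamma$, it follows that
\[
Z_t\le u^m-v^m\le m\big(K\jx^a\big)^{m-1}\,C\jx^{\gamma-2}\Psi=K_0\Psi ,
\]
where $K_0$ is independent of $\varepsilon$ and $L$. The choice $L=K_0$ gives (ii).

Lemma \ref{max} yields $U\le V+\Psi$ on $(0,\tau)$. Now let $\varepsilon\to0$, then $h\to0$, and then $\tau\to T$.
\end{proof}

\subsection{Monotonicity in time and pointwise bounds}
\begin{pro}\label{mono}
Every solution $u\ge0$ has a representative such that, for a.e.\ $x$,
\begin{equation}\label{BC}
t\mapsto t^{\frac1{m-1}}u(x,t)\quad\text{is non-decreasing and right-continuous in }(0,T).
\end{equation}
For this representative, $\norm{u(t)}_{\infty,1}$ is locally bounded in $(0,T)$, and \eqref{int} holds for all $0<s<t<T$. Moreover, for all $t\in(0,T)$ and $R>0$,
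\begin{gather}
\Delta(u^m(t))\ge-\frac{\rho\,u(t)}{(m-1)t},\label{ell}\\
\norm{u(t/2)}_{L^\infty(B_R)}\le C\Big(\essinf_{B_R}u(t)+t^{-\frac1{m-1}}R^a\Big).\label{H}
\end{gather}
\end{pro}
\begin{proof}
Take $s>0$ outside the null set in \eqref{int}, and put $\Theta(\tau)=\int_s^{s+\tau}u^m\,dt$. For $k>0$, the function $u_k(t)=k\,u(s+k^{m-1}t)$ is a solution for $0<k^{m-1}t<T-s$. By \eqref{int} and \eqref{growth} it is admissible, with datum $k\rho\,u(s)$ and $U_k(t)=k\,\Theta(k^{m-1}t)$.

The datum is linear in $k$. We apply Proposition \ref{convex} at $t=1$, with rational values of $k$. It shows that, for a.e.\ $x$, the continuous function
\[
k\mapsto k\,\Theta(x,k^{m-1}),\qquad 0<k^{m-1}<T-s,
\]
is midpoint convex, hence convex. Its derivative is $\Theta+(m-1)\tau\Theta'$ evaluated at $\tau=k^{m-1}$, so this expression is essentially non-decreasing in $\tau$. In the sense of distributions, therefore, $m\Theta'+(m-1)\tau\Theta''\ge0$, that is, $(\tau^{m'}\Theta')'\ge0$. In other words, $(t-s)^{m'}u^m(x,t)$ is essentially non-decreasing for $t>s$. Letting $s\to0$ and choosing the right-continuous version, we obtain \eqref{BC}.

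By \eqref{BC}, $u^m(x,t)\le K\int_t^{t+h}u^m(x,\tau)\,d\tau$ for small fixed $h$, locally uniformly in $t$. So \eqref{growth} bounds $\norm{u(t)}_{\infty,1}$. Right-continuity and dominated convergence extend \eqref{int} to all times. In particular,
\[
\Delta\fint_t^{t+h}u^m\,d\tau=\rho\,\frac{u(t+h)-u(t)}h\ge\rho\,u(t)\,\frac{(1+h/t)^{-\frac1{m-1}}-1}h,
\]
and \eqref{ell} follows as $h\to0$.

Finally, apply Lemma \ref{harn} with $0\le\zeta\le1$ supported in $(t/4,t)$, equal to $1$ on $[t/2,3t/4]$, and such that $|\zeta'|\le C/t$. By \eqref{BC}, $c\,t\,u^m(t/2)\le F\le C\,t\,u^m(t)$ a.e. Since $\int|\zeta'|^{m'}\le Ct^{1-m'}$, we get \eqref{H}.
\end{proof}

From now on we always use this representative of a non-negative solution.

\section{Initial traces and the Aronson--Caffarelli estimate: proofs}\label{sec:trace}

\subsection{Propagation of the Morrey norm in both time directions}
\begin{lem}\label{prop}
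There is $c_0\in(0,1)$, depending only on $N,m,\gamma,\underline C,\overline C$, with the following property. Let $u\ge0$ be a solution, $r\ge1$, $A>0$, and $I=(0,\min\{T,c_0A^{1-m}\})$. If $|u(t_0)|_{1,r}\le A$ for some $t_0\in I$, then for all $t\in I$ and $R\ge r$
\begin{gather}
|u(t)|_{1,r}\le2A,\qquad\norm{u(t)}_{\infty,r}\le C\,t^{-\lambda}A^\beta,\label{bounds}\\
\int_0^t\!\int_{B_{2R}}u^m\,dxds\le C\,R^{N+am}A\,(tA^{m-1})^\beta .\label{flux}
\end{gather}
\end{lem}
\begin{proof}
Put $M(t)=|u(t)|_{1,r}$ and $S(t)=\norm{u(t)}_{\infty,r}$. Both are locally bounded, by Proposition \ref{mono}. Let $R\ge r$ and $x\in B_R$, and apply (E3) to \eqref{ell} in $B_R(x)\subset B_{2R}$. We bound the mean of $u^m$ by \eqref{prod}. We split the potential at distance $\delta R$ from $x$, and use (E1) on the inner part and the mass bound on the outer part. This gives, for every $\delta>0$,
\[
R^{-am}\norm{u(t)}^m_{L^\infty(B_R)}\le C\,S^{m-1}M+\frac Ct\big(S\,\delta^{2-\gamma}+M\,\delta^{2-N}\big).
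\]
If $u(t)\neq0$, choose $\delta^{N-\gamma}=M/S$ and take the supremum over $R$. We obtain $S^m\le CS^{m-1}M+Ct^{-1}S^{1-\theta}M^\theta$, and hence in all cases
\begin{equation}\label{smooth}
S\le C\big(M+t^{-\lambda}M^\beta\big).
\end{equation}
Testing \eqref{int} with $\phi_R$ and using \eqref{prod}, we also find
\begin{equation}\label{ode}
|M(t)-M(s)|\le C\int_s^tS^{m-1}M\,d\tau\qquad\text{for }0<s<t<T .
\end{equation}
In particular $M$ is continuous.

If $t\in I$, then $A\le t^{-\lambda}A^\beta$. So whenever $t\in I$ and $M(t)\le2A$, \eqref{smooth} gives $S(t)\le Ct^{-\lambda}A^\beta$, and thus $S(t)^{m-1}\le Ct^{\beta-1}A^{\beta(m-1)}$. Consider a subinterval of $I$ that contains $t_0$ and on which $M\le2A$. There \eqref{ode} yields
\[
M\le A+C\,c_0^\beta A\le\tfrac32A,
\]
provided $c_0$ is small. By continuity, $M\le2A$ on all of $I$. This proves \eqref{bounds}, and \eqref{flux} follows from \eqref{prod}.
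\end{proof}

\subsection{Proof of Theorem \ref{trace}}
The first assertion follows from Proposition \ref{mono}. Indeed, continuity holds for smooth $\varphi$ by \eqref{int}, and extends to $\varphi\in C_c(\R^N)$ by uniform approximation. Fix $t\in(0,T)$ and set $\omega=\essinf_{B_1}u(t)$.

\smallskip\noindent\textbf{Step 1: A bound at an earlier time.}
For $\eta\in(0,\frac14)$ let $F=\int_{\eta t}^{t/2}u^m\,ds\ge0$. By \eqref{int} and \eqref{BC},
\[
-\Delta F=\rho\,u(\eta t)-\rho\,u(t/2),\qquad F\le C\,\eta^{-\frac1{m-1}}\,t\,u^m(t).
\]
For $R\ge1$, the Green's function of $B_{4R}$ is at least $cR^{2-N}$ on $B_{2R}\times B_{2R}$. Hence (E4) and (E1) give, for $x\in B_1$,
\[
c\,R^{2-N}\int_{B_{2R}}u(\eta t)\,\rho\,dy\le F(x)+CR^{2-\gamma}\norm{u(t/2)}_{L^\infty(B_{4R})} .
\]
Take the essential infimum over $x$, use \eqref{H}, and divide by $R^{am}$:
\[
R^{-\kappa}\int_{B_{2R}}u(\eta t)\,\rho\,dy\le C\Big[\eta^{-\frac1{m-1}}\,t\,(\omega R^{-a})^m+\omega R^{-a}+t^{-\frac1{m-1}}\Big].
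\]
Let $r$ be the smallest number $r\ge1$ such that $\omega r^{-a}\le(\eta/t)^{1/(m-1)}$. For $R\ge r$, each term in the bracket is at most $t^{-1/(m-1)}$. Therefore
\[
|u(\eta t)|_{1,r}\le A:=C_*\,t^{-\frac1{m-1}},
\]
where $C_*$ \emph{does not depend on $\eta$}. We now fix $\eta=\frac12\min\{\frac14,c_0C_*^{1-m}\}$. Then $\eta t<c_0A^{1-m}$, so Lemma \ref{prop} applies with $t_0=\eta t$.

\smallskip\noindent\textbf{Step 2: The trace.}
By \eqref{flux} and \eqref{growth}, $U(s)=\int_0^su^m\,d\tau$ has the growth required for admissibility, and $U(s)\to0$ in $L^1_\loc$ as $s\to0$. By \eqref{int}, the distribution
\[
\mu:=\rho\,u(s)-\Delta U(s)
\]
does not depend on $s$. Thus $\rho\,u(s)\to\mu$ in $\mathcal D'(\R^N)$, and $\mu$ is a non-negative Radon measure. By the mass bound in \eqref{bounds}, the convergence extends to test functions in $C_c(\R^N)$. So $\mu$ is the initial trace of $u$, which is clearly unique, and \emph{$u$ is admissible with datum $\mu$}.

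Letting $s\to0$ in \eqref{bounds}, we get for all $R\ge1$
\[
\mu(B_R)\le2A\max\{R,r\}^\kappa\le C\,t^{-\frac1{m-1}}\Big[R^\kappa+\big(t^{\frac1{m-1}}\omega\big)^{\kappa/a}\Big],
\]
which is \eqref{AC}. Finally, $\essinf_{B_1}u(s)\le\mathcal A$ for some $s\in(t,t+\delta)$. Applying \eqref{AC} at this time gives \eqref{ACmean}.\qed

\section{Uniqueness and existence: proofs}\label{sec:eu}

\subsection{Uniqueness without growth assumptions}
\begin{proof}[Proof of Theorem \ref{uniq}]
By Theorem \ref{trace} and the hypothesis, $u$ and $v$ have the same initial trace. By Step 2 above, both are admissible with this datum. Proposition \ref{convex} with $u_1=u_2=v$ gives $\int_0^tu^m\,ds\le\int_0^tv^m\,ds$ for all $t$. By symmetry equality holds, so $u=v$.
\end{proof}

\subsection{Existence for signed measures}
We start from the standard theory for bounded integrable data, in the form given in \cite[Proposition 3.3]{MP}; see also \cite{RV,GMPo}.

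\begin{pro}\label{base}
For every $u_0\in L^1_\rho(\R^N)\cap L^\infty(\R^N)$ there is a unique bounded solution $u\in C([0,+\infty);L^1_\rho(\R^N))$ of \eqref{eq} with $u(0)=u_0$ and $\nabla(u^m)\in L^2_\loc((0,+\infty);L^2(\R^N))$. It satisfies $u_t\in L^\infty_\loc((0,+\infty);L^1_\rho(\R^N))$, and ordered data give ordered solutions.
\end{pro}

\begin{proof}[Proof of Theorem \ref{exist}]
We may assume $\mu\ne0$. Fix non-negative mollifiers $j_n$ supported in $B_{1/n}$. Let $u_n$ and $\bar u_n$ be the solutions of Proposition \ref{base} with data
\[
u_{0,n}=\rho^{-1}\chi_{B_n}\,(j_n*\mu)\qquad\text{and}\qquad|u_{0,n}| ,
\]
respectively. The equation is odd, so $|u_n|\le\bar u_n$. Set $C_1=4^{-\kappa(m-1)}c_0$.

\smallskip\noindent\textbf{Step 1: Uniform estimates.}
Fix $r\ge1$ and let $A=4^\kappa\norm\mu_{1,r}$, so that $c_0A^{1-m}=\mathsf T_r(\mu)$. We have $|u_{0,n}|_{1,r}\le3^\kappa\norm\mu_{1,r}<A$. By continuity in $L^1_\rho$, Lemma \ref{prop} applies to $\bar u_n$ with a small $t_0$. Hence \eqref{bounds} and \eqref{flux} hold for $|u_n|$ on $(0,\mathsf T_r(\mu))$.

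For $k\in(1,2)$, the function $v(t)=k\,u_n(k^{m-1}t)$ is a solution with datum $ku_{0,n}$. It obeys bounds of the same form while $k^{m-1}t<\mathsf T_r(\mu)$. Kato's inequality gives $\rho\,\partial_t|v-u_n|\le\Delta|v^m-u_n^m|$. Testing with $\phi_R$ and using \eqref{prod}, we find that $d(t)=|v(t)-u_n(t)|_{1,r}$ satisfies
\[
d(t)\le(k-1)A+CA^{\beta(m-1)}\int_0^ts^{\beta-1}d(s)\,ds .
\]
By Gronwall's lemma, $d(t)\le C(k-1)A$. Dividing by $k-1$ and letting $k\to1$ gives $|u_n+(m-1)t\,\partial_tu_n|_{1,r}\le CA$. Therefore
\begin{equation}\label{ut}
\norm{\partial_tu_n(t)}_{1,r}\le CA/t\qquad\text{for a.e. }t\in(0,\mathsf T_r(\mu)).
\end{equation}

\smallskip\noindent\textbf{Step 2: Passage to the limit.}
Recall that $\mathsf T_r(\mu)\nearrow\mathsf T(\mu)$ as $r\to\infty$. By Step 1, $u_n^m(t)$ is bounded in $L^\infty_\loc$ and $\Delta u_n^m(t)=\rho\,\partial_tu_n(t)$ is bounded in $L^1_\loc$, uniformly in $n$ and locally uniformly for a.e.\ $t\in(0,\mathsf T(\mu))$. Applying the identity
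\[
\int\phi_R^2|\nabla w|^2\,dx=\frac12\int w^2\Delta(\phi_R^2)\,dx-\int\phi_R^2\,w\,\Delta w\,dx
\]
to mollifications of $u_n^m(t)$, we see that $u_n^m$ is bounded in $L^\infty_\loc((0,\mathsf T(\mu));H^1_\loc)$. By Rellich's theorem, $\{u_n(t)\}$ is then precompact in $L^1_{\rho,\loc}$ for a.e.\ $t$. By \eqref{ut} and the Arzel\`a--Ascoli theorem, $\{u_n\}$ is precompact in $C((0,\mathsf T(\mu));L^1_{\rho,\loc})$.

Let $u$ be the limit of $u_n$ along a free ultrafilter on $\mathbb N$, chosen once for all $\mu$. Thus $u$ is the limit of a subsequence. The common choice ensures (iii), since $\mu\mapsto u_{0,n}$ preserves order. The function $u$ is a solution, it satisfies (i), and $u^m\in L^\infty_\loc((0,\mathsf T(\mu));H^1_\loc)$. Moreover, by \eqref{ut},
\begin{equation}\label{lip}
\norm{u(t)-u(s)}_{1,r}\le C\norm\mu_{1,r}\,\frac{t-s}s\qquad\text{for }0<s<t<\mathsf T_r(\mu).
\end{equation}
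For $\varphi\in C_c^\infty(\R^N)$ and small $t$, \eqref{flux} gives $|\int\varphi\,(u_n(t)-u_{0,n})\rho\,dx|\le Kt^\beta$, uniformly in $n$. Hence $|\int\varphi\,u(t)\rho\,dx-\int\varphi\,d\mu|\le Kt^\beta$. Together with (i), this shows that $\mu$ is the initial trace of $u$.

\smallskip\noindent\textbf{Step 3: The time derivative is a function.}
Write $w=u^m$ and $\delta_hf=[f(t+h)-f(t)]/h$. The average $H=\fint_t^{t+h}w\,ds$ satisfies $\Delta H=\rho\,\delta_hu$ and $H_t=\delta_hw$. It is bounded in $L^\infty_\loc((0,\mathsf T(\mu));H^1_\loc)$, uniformly for small $h$. Let $\psi\in C_c^\infty(\R^N\times(0,\mathsf T(\mu)))$. Testing with $\psi^2H_t$ gives
\[
\iint\psi^2\,\delta_hu\,\delta_hw\,\rho=\iint\psi\,\psi_t\,|\nabla H|^2-2\iint\psi\,\delta_hw\,\nabla H\cdot\nabla\psi .
\]
On the support of $\psi$ we have $|\delta_hw|^2\le K\rho\,\delta_hu\,\delta_hw$. By Young's inequality, $\iint\psi^2|\delta_hw|^2\le K$, and so $w_t\in L^2_\loc$.

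Set $g=\frac1m|u|^{1-m}w_t$ where $u\ne0$, and $g=0$ elsewhere. For $\varepsilon>0$, the truncation $(|u|-\varepsilon)_+\operatorname{sgn}u$ is a Lipschitz function of $w$, so its time derivative is $g\chi_{\{|u|>\varepsilon\}}$. It is also a $1$-Lipschitz function of $u$, so it satisfies \eqref{lip}. Hence $\norm{g\chi_{\{|u|>\varepsilon\}}(t)}_{1,r}\le C\norm\mu_{1,r}/t$ for a.e.\ $t<\mathsf T_r(\mu)$. Letting $\varepsilon\to0$, by monotone and then dominated convergence, we obtain $u_t=g$ and
\begin{equation}\label{ut2}
\norm{u_t(t)}_{1,r}\le C\norm\mu_{1,r}/t\qquad\text{for a.e. }t\in(0,\mathsf T_r(\mu)).
\end{equation}
Now (ii) follows from \eqref{lip}, \eqref{ut2} and $\norm f_{L^1(\Phi_\alpha)}\le C_\alpha\norm f_{1,1}$.

Finally, let $\mu\in X_0$. Letting $r\to\infty$ in (i) gives $\norm{u(t)}_{\infty,r}\to0$, which is the limit in (iv), and $u(t)\in X_0$. Likewise, \eqref{ut2} gives $u_t(t)\in X_0$ for a.e.\ $t$. Since $\norm{f\chi_{B_r^c}}_{1,1}\le\norm f_{1,r}$, the map $t\mapsto u_t(t)$ is the a.e.\ limit in $X_0$ of the $L^1_\rho$-valued maps $t\mapsto\chi_{B_r}u_t(t)$. It is therefore strongly measurable, and \eqref{ut2} yields $u\in W^{1,\infty}_\loc((0,+\infty);X_0)$.
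\end{proof}

\end{document}
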